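\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Scarf's Algorithm on Network Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarf's algorithm finds a fractional stable matching in every hypergraph. Its polynomial convergence has been proved for bipartite graphs and for arborescence hypergraphs, and was open for their common generalization, network hypergraphs. We give a pivoting rule with which the algorithm finds a stable matching of any network hypergraph $(V,E)$ in at most $|E|$ iterations. The same matching can be computed in linear time by deferred acceptance. The rule also converges in polynomial time on non-bipartite graphs, that is, for the stable roommates problem. Finally, we show that the bound $|E|$ is optimal up to a factor of four when the agents are numbered independently of their preferences, and that other pivoting rules can take exponentially many iterations, even on arborescence hypergraphs.
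\end{abstract}

\section{Introduction}

Scarf's lemma~\cite{Scarf} provides a dominating extreme point in a down-monotone polytope, and its proof is a pivoting algorithm. Aharoni and Fleiner~\cite{AF} deduced from it that every hypergraph with preferences has a fractional stable matching. When the matching polytope is integral, the algorithm returns an integral one. Fast convergence cannot be expected in general: finding a fractional stable matching is PPAD-complete~\cite{KPRST}, and there are inputs to Scarf's lemma on which the pivoting path is exponentially long~\cite{EGG}.

To our knowledge, polynomial convergence has been proved in two cases. Bir\'o and Fleiner~\cite{BF} asked whether it holds for matching games, and Faenza, He and Sethuraman~\cite{FHS} established it for bipartite graphs. Chandrasekaran, Faenza, He and Sethuraman~\cite{CFHS} then showed that $|V|$ iterations suffice for arborescence hypergraphs. They asked for an extension to network hypergraphs, a family that contains both cases, and for a combinatorial reading of their algorithm.

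Two recent papers describe the complexity of the underlying search problem. Chandrasekaran and Kalathur~\cite{CK} find a stable matching of a network hypergraph in polynomial time, by a reduction to the kernel algorithm of Pass-Lanneau, Igarashi and Meunier~\cite{PIM}. Their method does not pivot, and they list the convergence of Scarf's algorithm on this family as open. Cs\'aji~\cite{Csaji} proved that the problem is PPAD-complete for unimodular hypergraphs, and also for network hypergraphs with capacities. In this work we settle the question left open in~\cite{CFHS,CK}.

\paragraph{Our Contributions.}
In a \emph{hypergraphic preference system} $(H,\succ)$, each vertex $i$ of the hypergraph $H=(V,E)$ is an \emph{agent} with a strict order $\succ_i$ on the hyperedges that contain it. Each singleton $\{i\}$ belongs to $E$ and is last in $\succ_i$. A \emph{fractional stable matching} is a vector $x\in\mathbb R^E_{\ge0}$ such that every $e\in E$ contains an agent $i$ with
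\begin{equation}\label{eq:stable}
\sum_{e'\succeq_i e}x_{e'}=1 .
\end{equation}
If $x$ is integral, it is a \emph{stable matching}.

We call $H$ a \emph{network hypergraph} if its agents are the arcs of an oriented tree and each hyperedge is a directed path. Equivalently, its incidence matrix is a network matrix. It is an \emph{arborescence hypergraph} if all arcs of the tree point away from a root. The tree of a network hypergraph can be found in polynomial time~\cite{Schrijver}; our time bounds assume that it is given.

We run Scarf's algorithm on the matrices used in~\cite{CFHS}. This leaves two choices: the numbering of the agents, and the pivoting rule.

\begin{theorem}\label{thm:main}
Every network hypergraph $H=(V,E)$ has a numbering of its agents and a pivoting rule such that, for all preferences, Scarf's algorithm terminates in at most $|E|$ iterations and outputs a stable matching in time $O(|V||E|)$. The same matching can be computed without pivoting in time $O(\sum_{e\in E}|e|)$.
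\end{theorem}

We prove this for the larger family of hypergraphs with a \emph{market decomposition} (Definition~\ref{def:market}). That family also contains the subtree hypergraphs of~\cite{BCS}, which need not be unimodular. On arborescence and subtree hypergraphs our bound is $|V|$ iterations, so the theorem of~\cite{CFHS} is a special case. The linear-time algorithm runs deferred acceptance once at each node of the tree. It supplies the combinatorial reading asked for in~\cite{CFHS}, and it improves on the algorithm of~\cite{CK}, which works in the conflict graph of the hyperedges.

The same rule handles non-bipartite graphs. This answers the question of Bir\'o and Fleiner for the stable roommates problem.

\begin{theorem}\label{thm:graphs}
Suppose that every hyperedge has at most two agents. For every numbering of the agents, there is a pivoting rule with which Scarf's algorithm terminates in $O(|V||E|^2)$ iterations, each taking polynomial time, and outputs a half-integral stable matching.
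\end{theorem}

One might hope to keep the bound $|V|$ of~\cite{CFHS} in Theorem~\ref{thm:main}, or to allow any pivoting rule. Both are impossible.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $H$ be the complete bipartite graph $K_{k,k}$ with its singletons, where $k$ is even. For every numbering of the agents, there are preferences for which Scarf's algorithm needs at least $|E|/4$ iterations under every pivoting rule.
\item[(ii)] For every $k\ge1$, there is an arborescence hypergraphic preference system with $6k+1$ agents on which Scarf's algorithm, with the numbering of Theorem~\ref{thm:main} and a pivoting rule given by a perturbation of the right-hand side, needs at least $2^k$ iterations.
\end{enumerate}
\end{theorem}

Moreover, by~\cite{Csaji}, no efficiently computable numbering and rule extend Theorem~\ref{thm:main} to all unimodular hypergraphs, unless $\mathrm{PPAD}\subseteq\mathrm{FP}$.

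Several ingredients come from earlier work. The artificial row and the separator are taken from~\cite{CFHS,FHS}. Inside one bipartite market, our count of iterations follows the idea of~\cite{FHS} that one side keeps improving. Cutting the tree into bipartite pieces parallels the clique-cutset decomposition of~\cite{MW,PIM}. Our rule is a relative of the first forward arc rule of~\cite{CFHS} and of Cunningham's rule for the network simplex method~\cite{Cunningham}. The main new point is that each piece is left with a single basis that stays feasible whatever the later pieces do (Lemma~\ref{lem:absorb}), so no piece is ever solved twice.

Section~\ref{sec:prelim} describes the algorithm and the decomposition. Theorems~\ref{thm:main}, \ref{thm:graphs} and~\ref{thm:lower} are proved in Sections~\ref{sec:poly}, \ref{sec:graphs} and~\ref{sec:lower}, respectively.

\section{Preliminaries}\label{sec:prelim}

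We take $V=\{1,\dots,n\}$ and assume that some hyperedge is not a singleton. We write $X+e$ and $X-e$ for adding an element to a set and removing it.

\subsection{Scarf's Algorithm}

The \emph{block} $S_i$ consists of the non-singleton hyperedges whose largest agent is $i$, listed from best to worst according to $\succ_i$. The columns are, from left to right, an artificial column $0$, the singletons, and the blocks $S_1,\dots,S_n$. The rows are an artificial row $0$ and the agents. The matrix $A$ is the incidence matrix of $H$, extended by row $0$ and column $0$, whose only nonzero entry is $A_{00}=1$. The right-hand side $b$ is the all-ones vector.

The ordinal matrix enters only through the linear order that each row puts on the columns.
\begin{itemize}
\item In row $0$, column $0$ is lowest. Of two other columns, the one further left is higher.
\item In row $i\ge1$, the hyperedges containing $i$ are lowest, with $e$ higher than $e'$ if $e\succ_i e'$. Above them come the other non-singleton hyperedges, and then the remaining columns.
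\end{itemize}

\paragraph{Cardinal pivot.}
A \emph{feasible basis} is a set $B$ of $n+1$ linearly independent columns such that the solution $x$ of $Ax=b$ supported on $B$ is nonnegative. It always contains column $0$. We call $x_e$ the \emph{value} of $e$. Given an entering column $f\notin B$, let $d$ be the vector supported on $B+f$ with $Ad=0$ and $d_f=1$. Each column $e$ with $d_e<0$ has the \emph{ratio} $x_e/|d_e|$. The columns of minimum ratio $\theta$ are the \emph{leaving candidates}, and a \emph{pivoting rule} selects one of them, $\ell$. The new basis is $B+f-\ell$, with solution $x+\theta d$. The pivot is \emph{degenerate} if $\theta=0$.

\paragraph{Ordinal pivot.}
Given a set $O$ of columns, each row \emph{dislikes} its lowest column in $O$. A set $O$ of $n+1$ columns is an \emph{ordinal basis} if no column is, in every row, strictly higher than the column that this row dislikes. In an ordinal basis, each column is disliked by exactly one row.

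\begin{lemma}[\cite{Scarf}]\label{lem:scarf}
Let $O$ be an ordinal basis and let $\ell\in O$ be such that $O-\ell$ contains a non-singleton hyperedge. Let $r$ be the row that dislikes $\ell$, let $h$ be the lowest column of $O-\ell$ in row $r$, and let $p$ be the row that dislikes $h$ in $O$. Call a column \emph{eligible} if, in every row other than $p$, it is strictly higher than the lowest column of $O-\ell$. Let $f'$ be the eligible column that is highest in row $p$.

Then $f'$ is lower than $h$ in row $p$, and $O'=O-\ell+f'$ is an ordinal basis. In $O'$, row $r$ dislikes $h$, row $p$ dislikes $f'$, and every other row dislikes the same column as in $O$.
\end{lemma}

\paragraph{Iterations.}
A \emph{Scarf pair} consists of a feasible basis $B$ and an ordinal basis $O=B-0+f$, where $f\notin B$. Initially, $B$ consists of column $0$ and the singletons, and $f$ is the leftmost non-singleton hyperedge. An \emph{iteration} performs the cardinal pivot in which $f$ enters and some $\ell$ leaves, followed by the ordinal pivot of Lemma~\ref{lem:scarf}. If $f'\ne0$, the result is a Scarf pair with entering column $f'$. If $f'=0$, the two bases coincide and the algorithm outputs their solution $x$.

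We write $o(i)$ for the column that agent $i$ dislikes. Agent $i$ \emph{dominates} a hyperedge $e\ni i$ if $o(i)\succeq_i e$. In a Scarf pair, row $0$ dislikes the rightmost column of $O$, which we denote by $g$. The \emph{separator} is the agent $s$ with $g\in S_s$.

\begin{lemma}\label{lem:basic}
In every Scarf pair, and at termination, the following hold.
\begin{enumerate}
\item[(i)] Each $o(i)$ is a hyperedge that contains $i$, and no other agent dominates it.
\item[(ii)] Every hyperedge to the left of $g$ is dominated. At termination, every hyperedge is dominated.
\item[(iii)] In a Scarf pair, $o(s)=\{s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ is a basis, each agent lies in a hyperedge of $B-0\subseteq O$, so $i\in o(i)$. Any other agent dislikes a different column of $O$, which is lower than $o(i)$ in its row. This gives (i). A hyperedge $e$ as in (ii) is higher in row $0$ than the column disliked there. So in some row $i\ge1$ it is not higher than $o(i)$, which forces $i\in e$ and $o(i)\succeq_i e$. For (iii), the columns of $O$ that contain $s$ lie in $S_s+\{s\}$, and $g$ is the worst of those in $S_s$. As $g$ is disliked by row $0$, agent $s$ dislikes $\{s\}$.
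\end{proof}

If $i$ dominates $e$, then \eqref{eq:stable} holds for every solution of $Ax=b$ supported on $O+0$. Hence the output is a fractional stable matching, as observed in~\cite{AF}.

\subsection{Market Decompositions}

\begin{definition}[Market decomposition]\label{def:market}
A \emph{market decomposition} of $H$ is an ordered partition of $V$ into \emph{markets}, each split into \emph{receivers} and \emph{proposers}, such that for every market $K$:
\begin{enumerate}
\item[(M1)] No hyperedge contains two receivers of $K$ or two proposers of $K$.
\item[(M2)] If some hyperedges meet both $K$ and a later market, then they contain no receiver of $K$, and one agent of a later market lies in all of them.
\end{enumerate}
We call such markets \emph{two-sided}. In a \emph{relaxed} decomposition, the last market is not split, and is only required to meet each hyperedge in at most two agents.
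\end{definition}

The \emph{home} of a hyperedge is the last market that it meets, and its \emph{trace} is its intersection with its home. Let $m_2$ be the number of hyperedges whose trace has two agents. Then $|V|+m_2\le|E|$, because $E$ includes the singletons. We number the agents market by market, with the receivers first in each two-sided market. The home of a hyperedge is then the market of its largest agent.

A \emph{subtree hypergraph} is one whose hyperedges are connected sets in a tree with vertex set $V$.

\begin{lemma}\label{lem:decomp}
Network hypergraphs and subtree hypergraphs have market decompositions. For arborescence and subtree hypergraphs, there is one with $m_2=0$.
\end{lemma}

\begin{proof}
Root the tree of a network hypergraph at any node. For each node $u$ with children, let $K_u$ consist of the arcs between $u$ and its children. Order these markets by nonincreasing depth of $u$. Split $K_u$ into the arcs entering $u$ and the arcs leaving $u$, so that (M1) holds. Let $a_u$ be the arc between $u$ and its parent. The proposers are the arcs entering $u$ if $a_u$ leaves $u$. Otherwise, and at the root, they are the arcs leaving $u$. A directed path that meets $K_u$ and a later market is not contained in the subtree below $u$. It therefore contains $a_u$, which lies in a later market, and its arc in $K_u$ is a proposer. This is (M2). For an arborescence with its own root, there are no receivers, so $m_2=0$.

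For a subtree hypergraph, root the tree and make each agent a market with one proposer, in order of nonincreasing depth. A connected set that contains $i$ and a later agent contains the parent of $i$.
\end{proof}

\section{Polynomiality of Scarf's Algorithm on Network Hypergraphs}\label{sec:poly}

By Lemma~\ref{lem:decomp}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:general}
Given a market decomposition of $H$, Scarf's algorithm with the rule of Definition~\ref{def:rule} terminates in at most $|V|+m_2$ iterations and outputs a stable matching in time $O(|V||E|)$. Its output can also be computed in time $O(\sum_{e\in E}|e|)$.
\end{theorem}

The algorithm will treat the markets one after another. A hyperedge that enters the basis changes values in earlier markets too, and we must show that it never forces a column of those markets to leave. Sections~\ref{sec:regular}--\ref{sec:ordinal} apply to relaxed decompositions as well, and are used again in Section~\ref{sec:graphs}.

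\subsection{Regular Pairs}\label{sec:regular}

Consider a Scarf pair $(B,O)$ with separator $s$. The market $K$ of $s$ is \emph{active}, and so are the columns of $O$ with home $K$. Earlier markets are \emph{finished}. The \emph{pointer} of an agent is
\[
\pi(i)=o(i)\quad\text{for } i\ne s,\qquad \pi(s)=g .
\]
At termination we put $\pi=o$. By Lemma~\ref{lem:basic}, $O$ consists of the $n$ distinct pointers and $\{s\}$. Every agent $i>s$ has $\pi(i)=\{i\}$.

Suppose that the home of each $\pi(i)$ is the market of $i$. If the trace of $\pi(i)$ has a second agent, we say that $i$ \emph{points to} that agent. The \emph{walk from $i$} follows pointers until it reaches an agent that points to nobody or to an agent already visited. By \emph{the walk} we mean the walk from $s$. We denote its agents by $v_0=s,v_1,\dots,v_k$ and put $a_j=\pi(v_j)$.

\begin{definition}[Settled market, regular pair]
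A two-sided market is \emph{settled} if the traces of its agents' pointers have linearly independent incidence vectors, and the combination $z$ of these vectors that equals the all-ones vector of the market is nonnegative, with coefficient $1$ on the pointer of every proposer. A Scarf pair is \emph{regular} if:
\begin{enumerate}
\item[(R1)] The home of each $\pi(i)$ is the market of $i$.
\item[(R2)] The entering column $f$ is $a_j$ for some even $j$.
\item[(R3)] Every finished market is settled.
\end{enumerate}
\end{definition}

The initial pair is regular, since $f=g$ and all other pointers are singletons.

In a regular pair, each market is the home of as many columns of $B$ as it has agents. So $A_B$ is block triangular, and its diagonal blocks, formed by the traces, are nonsingular. The columns of $O$ with home after $K$ are singletons. Hence the active values solve the diagonal block of $K$ with an all-ones right-hand side. This block has at most two ones per column. By standard facts on incidence matrices of graphs~\cite{Schrijver}, the active values are half-integral, and they are integral if $K$ is two-sided. The same applies after a pivot in which an active column leaves.

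\subsection{Cardinal Pivots and the Pivoting Rule}

\begin{lemma}\label{lem:absorb}
Let $(B,O)$ be regular, and let $\hat x$ be a solution of $A\hat x=b$ supported on $O+0$. If $\hat x$ is nonnegative on the active columns, then $\hat x\ge0$. If in addition it is integral, or half-integral, on the active columns, then it is so everywhere.
\end{lemma}

\begin{proof}
Column $0$ and the singletons of the markets after $K$ have value $1$. We go through the finished markets from last to first. Let $K'$ be one of them, and assume the claim for all columns with a later home.

For $i\in K'$, let $\lambda_i\ge0$ be the total value of the hyperedges that contain $i$ and have a later home. By (M1) and (M2), each of these hyperedges meets $K'$ in a single proposer, and all of them contain one agent of a later market. The row of that agent involves only columns with home after $K'$, whose values are nonnegative. Hence $\lambda$ vanishes on the receivers and $\sum_i\lambda_i\le1$.

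Let $p$ be a proposer of $K'$. The walk from $p$ does not close a cycle, since the cycle would be even and its traces would be linearly dependent. Define $y^p$ to be $+1$ on the pointers of the proposers of this walk, $-1$ on the pointers of its receivers, and $0$ elsewhere. The traces weighted by $y^p$ add up to the unit vector of $p$. So, on the columns with home $K'$,
\begin{equation}\label{eq:absorb}
\hat x=z-\sum_p\lambda_p\,y^p ,
\end{equation}
where $z$ comes from the definition of a settled market. The pointer of a proposer has $z$-value $1$ and loses at most $\sum_p\lambda_p\le1$. The pointer of a receiver loses nothing. Thus $\hat x$ is nonnegative on these columns. Since $z$ and the $y^p$ are integral, \eqref{eq:absorb} also gives the last claim.
\end{proof}

\begin{lemma}\label{lem:direction}
In a regular pair, the restriction of $d$ to the active columns is a positive multiple of one of the following vectors, where entries not mentioned are zero.
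\begin{enumerate}
\item \emph{Path type:} $v_k$ points to nobody. The vector is $(-1)^j$ on each $a_j$, and $-1$ on $\{s\}$.
\item \emph{Even cycle type:} $v_k$ points to $v_c$ and $k-c$ is odd. The vector is $(-1)^j$ on $a_j$ for $j\ge c$.
\item \emph{Odd cycle type:} $v_k$ points to $v_c$ and $k-c$ is even. The vector is $(-1)^j$ on $a_j$ for $j<c$, $(-1)^j/2$ on $a_j$ for $j\ge c$, and $-1$ on $\{s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No column of $O$ with a later home meets $K$. So the restriction of $d$ lies in the kernel of the matrix formed by the rows of $K$ and the active columns. This matrix has $|K|+1$ columns and rank $|K|$, and in each case the stated vector lies in its kernel. The multiple is positive because $d_f=1$ and (R2) holds.
\end{proof}

\begin{definition}[Walk rule]\label{def:rule}
In a regular pair, the leaving column is the first leaving candidate in the list $\{s\},a_1,a_3,a_5,\dots$. In other pairs the choice is arbitrary.
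\end{definition}

The list always contains a leaving candidate. Indeed, by Lemma~\ref{lem:direction} there are active columns with $d_e<0$, and all of them are in the list. Let $\theta$ be their smallest ratio. Then $x+\theta d$ is nonnegative on the active columns, and hence everywhere by Lemma~\ref{lem:absorb}. So $\theta$ is the minimum ratio over all columns.

Since the rule takes the first candidate, we have:
\begin{equation}\label{eq:first}
\text{if $a_i$ leaves, every $a_j$ with $j<i$ and $d_{a_j}<0$ has positive value after the pivot.}
\end{equation}

\subsection{Ordinal Pivots}\label{sec:ordinal}

A \emph{phase} is a maximal sequence of consecutive iterations with the same separator.

\begin{lemma}\label{lem:iteration}
An iteration that starts from a regular pair and uses the walk rule is of one of two kinds.
\begin{enumerate}
\item[(a)] The column $\{s\}$ leaves. Then $s$ now dislikes $g$, and the phase ends.
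\item[(b)] A column $a_i$ with $i$ odd leaves. Then $r=v_i$ takes over the pointer $h=\pi(p)$ of an agent $p\in K$ that pointed to $r$, and $h\succ_r a_i$. Either $p=v_{i-1}$ or $p\notin\{v_0,\dots,v_i\}$. The phase can end only if $p=s$, and then $s$ still dislikes $\{s\}$. If the phase continues, the next entering column $f'$ is the new pointer of $p$, and $h\succ_p f'$. The new walk begins with $v_0,\dots,v_{i-1}$ if $p=v_{i-1}$, and with $v_0,\dots,v_i,p$ otherwise.
\end{enumerate}
No other agent changes the column it dislikes. When a phase ends, the algorithm stops or the separator increases. The next Scarf pair satisfies (R1) and (R2), and it is regular if the phase continues.
\end{lemma}

\begin{proof}
The column $g=a_0$ does not leave, so Lemma~\ref{lem:scarf} applies.

Suppose that $\{s\}$ leaves. The lowest remaining column in row $s$ is $g$, which row $0$ dislikes. So $f'$ is column $0$ or lies to the right of $g$. In the latter case it is higher than $g$ in row $s$, by eligibility, and so it lies in a later block.

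Suppose that $a_i$ leaves, and let $h$ be the lowest remaining column in row $r$. The new feasible basis covers $r$, so $r\in h$. Thus $h$ is active and differs from $\{s\}$. By (R1), $h=\pi(p)$ for an agent $p\in K$ that points to $r$. Among $v_0,\dots,v_i$, only $v_{i-1}$ points to $r$.

If $p\ne s$, then row $p$ dislikes $h$ in $O$. So $f'$ is lower than $h$ in row $p$, and therefore contains $p$. Eligibility in row $0$ puts $f'$ to the left of $g$, so its home is $K$. If $p=s$, then $h=g$ is disliked by row $0$, and $f'$ is column $0$ or lies to the right of $g$. If $f'\in S_s$, it is the new pointer of $s$ and $g\succ_s f'$. Otherwise the phase ends.

All new pointers have the home required by (R1). If the phase continues, $p$ has the even position $i-1$ or $i+1$ on the new walk, and the finished markets are unchanged. If a new phase begins, its entering column is its $a_0$. This gives (R2) in both cases.
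\end{proof}

It remains to show that a two-sided market is settled by the time it is finished.

\begin{lemma}\label{lem:settle}
Consider a phase in a two-sided market $K$ that starts from a regular pair. If $o(p)$ has positive value for every proposer $p$ of $K$ at the start of the phase, then the same holds at its end.
\end{lemma}

\begin{proof}
Suppose that $s$ is a receiver. Then the trace of $g$ is $\{s\}$, and the phase is one iteration of kind (a). The proposers of $K$ are larger than $s$, so their singletons keep the value $1$.

Suppose that $s$ is a proposer. Then the proposers on the walk are the agents in even positions, and the odd cycle type does not occur. We show that throughout the phase, with $f=a_j$:
\begin{enumerate}
\item[(I1)] The column $\{s\}$ has value $1$.
\item[(I2)] The columns $a_1,a_3,\dots,a_{j-1}$ have positive value.
\item[(I3)] Every proposer of $K$ outside $\{v_0,\dots,v_j\}$ has a pointer of positive value.
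\end{enumerate}
This holds at the start, where $j=0$ and $\{s\}$ is the only column of $B$ that contains $s$.

In an iteration of kind (a), the type is path and $\theta=1$. The pointers of all proposers on the walk gain $1$, including $g$, which $s$ now dislikes. With (I3), this proves the lemma in this case.

Consider an iteration of kind (b), in which $a_i$ leaves. If the type is path, the pivot is degenerate: otherwise integrality gives $\theta=1$, and $\{s\}$ would leave. So (I1) persists. We claim that after the cardinal pivot,
\begin{enumerate}
\item[(I2$'$)] the columns $a_1,a_3,\dots,a_{i-2}$ have positive value, and
\item[(I3$'$)] every proposer of $K$ outside $\{v_0,\dots,v_i\}$ has a pointer of positive value.
\end{enumerate}
For columns in the support of $d$, (I2$'$) is \eqref{eq:first}. The other columns precede the cycle, and hence precede $f$, so (I2) applies to them. If the pivot is degenerate, then $i>j$ by (I2), and (I3$'$) follows from (I3). If it is not degenerate, the type is even cycle. The proposers after $v_i$ on the walk then lie on the cycle, so their pointers gain value, and the proposers off the walk are covered by (I3). This proves the claim.

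Let $p$ be as in Lemma~\ref{lem:iteration}. If the phase ends, then $p=s$ and $i=1$, and the lemma follows from (I1) and (I3$'$). Otherwise, if $p=v_{i-1}$, then (I2) and (I3) hold for the next pair with $j=i-1$. If $p\notin\{v_0,\dots,v_i\}$, then its old pointer, which is the new $a_i$, has positive value by (I3$'$). So (I2) and (I3) hold with $j=i+1$.
\end{proof}

Before the first phase in a market, its agents dislike their singletons, which have value $1$. So Lemma~\ref{lem:settle} applies to all phases in the market in turn. After the last of them, the values of its columns form the vector $z$. This vector is integral and positive on the proposers' pointers, so the market is settled. A market without any phase is settled trivially. Together with Lemma~\ref{lem:iteration}, this shows that \emph{every Scarf pair of the run is regular}, and that every two-sided market is settled at termination.

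\subsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Number of iterations.}
Each iteration of kind (a) ends a phase, so there are at most $|V|$ of them. In an iteration of kind (b), the separator is a proposer, $r$ is a receiver and $p$ is a proposer. Hence the pointer of a receiver never gets worse. Each iteration of kind (b) strictly improves such a pointer, to a hyperedge whose trace has two agents. That trace contains only one receiver, so there are at most $m_2$ such iterations. The output is a fractional stable matching, and it is integral by Lemma~\ref{lem:absorb}.

\paragraph{Time for pivoting.}
We store the traces and maintain only the active values. The walk, the leaving column, the new values and the column $h$ are then found in time $O(|V|)$ per iteration. Testing a hyperedge $e$ for eligibility takes time $O(|e|)$, since the rows of agents outside $e$ impose no condition. If $h=g$, we find $f'$ by scanning the columns to the right of $g$. Otherwise $h\in S_p$, and we scan the columns of $S_p$ after $h$, followed by $\{p\}$. Both $g$ and the pointer of each proposer advance monotonically through these lists, so each column is tested at most twice. At the end, we recover all values from \eqref{eq:absorb}. The total time is $O(|V||E|)$.

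\paragraph{The linear-time algorithm.}
Let $o$ refer to the final basis. For a market $K$, let $E_K$ be the set of hyperedges with home $K$ that no agent of an earlier market dominates. A \emph{local matching} is a set $\mu\subseteq E_K$ whose traces partition $K$. We write $\mu(i)$ for its member containing $i$. It is \emph{stable} if every $e\in E_K$ has an agent $i$ in its trace with $\mu(i)\succeq_i e$. This is a stable marriage problem with parallel edges, in which the best hyperedge of $E_K$ with trace $\{i\}$ is the outside option of $i$. Deferred acceptance finds the stable local matching that is best for all proposers in time $O(|E_K|)$~\cite{GS,GI}.

Since $K$ is settled, the support of $z$ is a set $\mu$ of pointers whose traces partition $K$, with $\mu(p)=o(p)$ for each proposer $p$. By Lemma~\ref{lem:basic}, the pointers lie in $E_K$, and every hyperedge of $E_K$ is dominated by an agent of its trace. As $\mu(i)\succeq_i o(i)$ for all $i\in K$, it follows that $\mu$ is a stable local matching.

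We claim that $\mu$ is best for all proposers. Let $\nu$ be another stable local matching. Let $Q$ be the set of proposers that strictly prefer $\nu$ to $\mu$, and $Q'$ the set of receivers that strictly prefer $\mu$ to $\nu$. By stability of $\mu$, the matching $\nu$ pairs each agent of $Q$ with an agent of $Q'$. By stability of $\nu$, the matching $\mu$ pairs each agent of $Q'$ with an agent of $Q$. So both pair $Q$ perfectly with $Q'$, and every agent of $Q$ points into $Q'$.

Now let $r\in Q'$. The proposer in $\nu(r)$ lies in $Q$ and does not dominate $\nu(r)$, so $o(r)\succeq_r\nu(r)$. If equality holds, $r$ points into $Q$. Otherwise, by stability of $\nu$, the trace of $o(r)$ contains a proposer $p$ with $\nu(p)\succeq_p o(r)\succ_p o(p)=\mu(p)$, and again $r$ points into $Q$. The pointers of a settled market contain no cycle, so $Q$ is empty. This proves the claim.

By Lemma~\ref{lem:basic}, the column $o(r)$ of a receiver $r$ is its best hyperedge in $E_K$ that no proposer of $K$ dominates. The following procedure therefore computes the output of Scarf's algorithm.
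\begin{enumerate}
\item For each market $K$, from first to last, compute $E_K$ and the proposer-optimal stable local matching $\mu_K$. Put $o(p)=\mu_K(p)$ for the proposers, and then determine $o(r)$ for the receivers.
\item For each market $K$, from last to first, select the hyperedges of $\mu_K$, with one exception. If a previously selected hyperedge contains a proposer $p$ of $K$, follow the walk from $p$ and select the pointers of its receivers in place of those of its proposers.
\end{enumerate}
Step~2 is formula \eqref{eq:absorb}; by (M2), at most one previously selected hyperedge meets $K$. Each step reads every hyperedge and preference list a constant number of times, which takes time $O(\sum_{e\in E}|e|)$. \qed

\section{Polynomiality of Scarf's Algorithm on Graphs}\label{sec:graphs}

A graph has a relaxed decomposition with a single market, in which the numbering is arbitrary. So the following statement implies Theorem~\ref{thm:graphs}.

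\begin{theorem}\label{thm:relaxed}
Given a relaxed market decomposition of $H$, Scarf's algorithm with the walk rule terminates in $O(|V||E|^2)$ iterations and outputs a half-integral stable matching.
\end{theorem}

By Section~\ref{sec:poly}, all pairs are regular, the two-sided markets take at most $|E|$ iterations, and the output is half-integral. It remains to bound a phase in the last market by $O(|E|^2)$ iterations. As in the incremental algorithm of Tan and Hsueh~\cite{TH}, an agent may now act both as a proposer and as a receiver. We show that it keeps one role for long stretches.

\begin{lemma}\label{lem:run}
Within a phase, at most $|E|$ consecutive iterations are of even cycle type.
\end{lemma}

\begin{proof}
Consider an iteration of even cycle type; it is of kind (b). Let $\Gamma$ be the set of agents whose walks reach the cycle. Color $\Gamma$ even and odd so that $s$ is even and each agent points to an agent of the other color. Then $r$ is odd, and $p$ is an even agent of $\Gamma$. After the iteration, $r$ points to $p$, so the walk from every agent of $\Gamma$ reaches $p$.

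Agents outside $\Gamma$ do not point into $\Gamma$. Their pointers lie in $B$, and hence contain no even cycle. So, if the next iteration of the phase is also of even cycle type, the new pointer of $p$ leads to an odd agent of $\Gamma$. The set $\Gamma$ and its coloring then stay the same.

Thus, along consecutive iterations of this type, the pointers of odd agents never get worse. Each iteration improves one of them, to a hyperedge whose trace consists of an odd and an even agent. This happens at most once for each hyperedge.
\end{proof}

The value of $\{s\}$ is $1$ at the start of the phase. It is half-integral and never increases, and $\{s\}$ leaves as soon as this value drops to $0$. So at most two iterations of the phase decrease it. Cutting the phase after these iterations divides it into at most two \emph{epochs}. Call an iteration \emph{ordinary} if it is not the last of its epoch. An ordinary iteration is of kind (b), does not end the phase, and is degenerate or of even cycle type. The next lemma completes the proof of Theorem~\ref{thm:relaxed}.

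\begin{lemma}
An epoch has $O(|E|^2)$ iterations.
\end{lemma}

\begin{proof}
The \emph{clear prefix} $W$ of the walk is $\{v_0,\dots,v_j\}$, where $j$ is the first odd index such that $a_j$ has value $0$. If there is no such index, $W$ is the whole walk. We maintain a growing set $Z$ of agents, each with a permanent label, even or odd. Before each ordinary iteration, the following will hold.
\begin{enumerate}
\item[(Z1)] $W\subseteq Z$, and the label of each $v_j\in W$ is the parity of $j$.
\item[(Z2)] Each agent of $Z\setminus W$ points to an agent of $Z$ with the other label, and its walk reaches $W$. If it is even, its pointer has positive value.
\end{enumerate}
At the start of the epoch we take $Z=W$. Consider an ordinary iteration in which $a_i$ leaves, and let $r=v_i$, $p$ and $h$ be as in Lemma~\ref{lem:iteration}. Call the iteration \emph{inner} if $r\in W$, and \emph{outer} otherwise.

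\emph{Outer iterations.} Here $W$ ends at some $v_j$ with $j<i$, and $a_j$ has value $0$. The rule did not select $a_j$, so $d_{a_j}=0$. Hence the type is even cycle, and the cycle is disjoint from $W$. By (Z2) it is disjoint from $Z$, so $r\notin Z$. The agent $p$ points to $r$, so it is not in $Z\setminus W$. It is not in $W$ either, since the agents of $W$ point to $v_1,\dots,v_{j+1}$, and $i>j+1$ by parity. Therefore the pointers of $Z$, their values and $W$ are all unchanged.

\emph{Inner iterations.} We first check that, after the cardinal pivot, the columns $a_1,a_3,\dots,a_{i-2}$ have positive value, and (Z2) holds with $\{v_0,\dots,v_i\}$ in place of $W$. The first assertion follows from $r\in W$ and \eqref{eq:first}. If the pivot is degenerate, then $W=\{v_0,\dots,v_i\}$ and no value changes. Otherwise the type is even cycle, and every $a_j$ with $j$ odd had positive value, so $W$ is the whole walk. The agents $v_{i+1},\dots,v_k$ lie on the cycle and lead to $v_c$, where $c\le i$. The pointers of the even ones have just gained value. This proves the second assertion.

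For the ordinal pivot, we define a set $W^\circ$ according to three cases.
\begin{itemize}
\item If $p=v_{i-1}$, let $W^\circ=\{v_0,\dots,v_{i-1}\}$. The odd agent $r$ now points to $p$.
\item If $p\ne v_{i-1}$ and $h$ has positive value, let $W^\circ=\{v_0,\dots,v_i,p\}$. If $p\in Z$, it is even by (Z2). Otherwise we add it to $Z$ as an even agent.
\item If $p\ne v_{i-1}$ and $h$ has value $0$, then $p\notin Z$ by (Z2). Let $W^\circ=\{v_0,\dots,v_i\}$.
\end{itemize}
In each case, $W^\circ$ is an initial segment of the new clear prefix $W'$, and (Z1) and (Z2) hold with $W^\circ$ in place of $W$. Moreover, $p$ is not an odd agent of $Z$.

Add the agents of $W'\setminus Z$ to $Z$, labeled by the parities of their positions. Then (Z2) holds for $W'$. To check (Z1), suppose that $W'\setminus W^\circ$ contains a previously labeled agent, and let $u$ be the first one. From $u$ on, the new walk runs through $Z$ with alternating labels, until it closes a cycle at an agent of $W^\circ$. If the label of $u$ agrees with its position, (Z1) follows.

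Otherwise, all agents from $u$ on have the wrong label for their positions, and so the cycle is odd. Those in odd positions are labeled even, so their pointers have positive value by (Z2). The pointers in odd positions before $u$ have positive value because $u\in W'$. Hence the next iteration is nondegenerate and of odd cycle type. It is then not ordinary, and the invariant is no longer needed.

We have seen that no ordinary iteration worsens the pointer of an odd agent of $Z$, and each inner iteration improves such a pointer. A trace has at most two agents, so there are at most $2|E|$ inner iterations. By Lemma~\ref{lem:run}, at most $|E|$ outer iterations occur in a row.
\end{proof}

\section{Lower Bounds on the Number of Iterations}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Both parts use only Lemma~\ref{lem:basic}, which holds under every pivoting rule. We may assume that the run terminates.

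\subsection{Optimality of the Linear Bound}

Fix an agent $i$, and consider the first moment at which the separator exceeds $i$ or the algorithm stops. At that moment, every non-singleton hyperedge of $B$ is contained in $\{1,\dots,i\}$. By Lemma~\ref{lem:basic}(ii), every hyperedge contained in $\{1,\dots,i\}$ is dominated. In a bipartite graph $x$ is integral, so it restricts to a stable matching of the instance induced by $\{1,\dots,i\}$.

Let $u_1,\dots,u_k$ and $u'_1,\dots,u'_k$ be the two sides of $K_{k,k}$, each listed in the order of the numbering. Name the sides so that $u'_{k/2}$ precedes $u_{k/2}$. Let every $u_a$ prefer partners with smaller index, and every $u'_j$ prefer partners with larger index.

For $k/2\le a\le k$, the agents up to $u_a$ include $u'_1,\dots,u'_{k/2}$. The agents of each side share one ranking, so the induced instance has a unique stable matching, which pairs agents of equal rank. It contains $\{u_{a+1-j},u'_j\}$ for $1\le j\le k/2$. As $a$ and $j$ vary, we obtain $(k/2+1)(k/2)=|E|/4$ distinct edges. Each of them must enter the feasible basis, and only one column enters per iteration. This proves part (i). \qed

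\subsection{An Exponential Run on an Arborescence Hypergraph}

The construction nests $k$ copies of one gadget, in the spirit of Zadeh's networks~\cite{Zadeh}. Start from a directed path $Y$ with arcs
\[
\rho,\ l_1,\dots,l_k,\ r_k,\dots,r_1 .
\]
For each $j$, attach a new arc $q_j$ leaving the tail of $r_j$, and a new arc $q'_j$ leaving the head of $r_j$. Extend each new arc $q$ by one more arc $\bar q$. The result is an arborescence with $6k+1$ arcs. The non-singleton hyperedges are the pairs $\{q,\bar q\}$, the path $Y$, and, for $1\le j\le k$,
\[
F_j=\{l_j,\dots,l_k\}\cup\{r_{j+1},\dots,r_k\}\cup\{q_j\},\qquad
G_j=\{l_{j+1},\dots,l_k\}\cup\{r_j,\dots,r_k\}\cup\{q'_j\}.
\]
All agents follow one ranking: first the pairs, then $Y,F_1,G_1,\dots,F_k,G_k$, and then the singletons. In the numbering of Theorem~\ref{thm:main}, with the tree rooted at its source, $\rho$ comes last. So $Y$ is the rightmost column.

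Put $\gamma_j=2^{k-j}$. Define $w$ by $w(l_j)=w(r_j)=\gamma_1+\dots+\gamma_{j-1}$ and $w(q_j)=w(q'_j)=\gamma_j$, with $w=0$ in all other rows. The pivoting rule selects a leaving candidate $e$ that minimizes $(A_B^{-1}w)_e/|d_e|$, with remaining ties broken in any way. For sufficiently small $\varepsilon>0$, this is the ratio test for the right-hand side $\tilde b=b+\varepsilon w$. So the run traces a polygonal path in $\{x\ge0:Ax=\tilde b\}$, with one segment per iteration, and each segment is supported on the current $O+0$. We also require $\varepsilon2^k\le1$.

Let $t=x_Y$. At the start $t=0$. At termination $Y$ is dominated, so $t=\min_{i\in Y}\tilde b_i=1$. Consider a segment on which $t$ varies. Then $Y\in O$, so $g=Y$, and every other hyperedge $e$ is dominated. Consequently, at each point of the segment,
\begin{equation}\label{eq:greedy}
x_e=\min_{i\in e}\Big(\tilde b_i-\sum_{e'\succ_i e}x_{e'}\Big)\qquad\text{for } e\ne Y.
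\end{equation}
In particular, each pair $\{q,\bar q\}$ has value $1$. For $0\le j\le k$, define $\sigma_j$ by
\[
\varepsilon\sigma_j=1+\varepsilon(\gamma_1+\dots+\gamma_j)-t-\sum_{i\le j}(x_{F_i}+x_{G_i}).
\]
Thus $\sigma_0=(1-t)/\varepsilon\ge0$. Suppose that $\sigma_{j-1}\ge0$, and apply \eqref{eq:greedy} to $F_j$. The term of $l_j$ is $\varepsilon\sigma_{j-1}$, the term of $q_j$ is $\varepsilon\gamma_j$, and all other terms are at least $\varepsilon(\sigma_{j-1}+\gamma_j)$. Hence $x_{F_j}=\varepsilon\min(\sigma_{j-1},\gamma_j)$. For $G_j$, the terms of $r_j$ and $q'_j$ are again $\varepsilon\sigma_{j-1}$ and $\varepsilon\gamma_j$, and all others are at least $\varepsilon\max(\sigma_{j-1},\gamma_j)$. So $x_{G_j}=x_{F_j}$, and
\[
\sigma_j=\sigma_{j-1}+\gamma_j-2\min(\sigma_{j-1},\gamma_j)=|\sigma_{j-1}-\gamma_j| .
\]
This map folds $[0,2\gamma_j]$ in half onto $[0,\gamma_j]$. Therefore, as a function of $\sigma_0\in[0,2^k]$, the quantity $\sigma_k$ has $2^k$ linear pieces with alternating slopes.

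On the other hand, $\sigma_k$ is an affine function of $x$. So it is an affine function of $t$ along each segment on which $t$ varies, and such a segment meets the interior of at most one piece. Since $t$ takes every value in $[0,1]$, there are at least $2^k$ segments. This proves part (ii). \qed

\section{Conclusions and Future Work}

Scarf's algorithm converges in a linear number of iterations on network hypergraphs, and in a polynomial number on graphs. On network hypergraphs, its output is obtained by one pass of deferred acceptance up the tree and one pass of alternating paths down the tree.

Three questions remain. The first is whether a polynomial pivoting rule exists for every numbering of the agents of a network hypergraph; we have this only for graphs. The second is the true number of iterations on graphs, where our bounds are $\Omega(|E|)$ and $O(|V||E|^2)$. The third concerns hypergraphs whose incidence matrix is the transpose of a network matrix. These matrices form the other infinite family of building blocks of totally unimodular matrices, and we do not know whether the corresponding stable matching problem is solvable in polynomial time.

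\end{document}
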